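\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
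\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}

\title{Crystallinity of rigid flat connections via extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esnault and Groechenig that a rigid flat connection over the Witt vectors, quasi-unipotent at infinity, is an overconvergent $F$-isocrystal and, under a stability assumption, carries a Fontaine--Laffaille structure. A computation with monomials shows that Frobenius pullback is fully faithful and that its image is closed under extensions. It then preserves rigidity for formal reasons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible flat connection on a smooth variety of characteristic zero is \emph{rigid} if it is an isolated point of the moduli space of connections with the same behaviour at infinity. Such connections are expected to come from geometry \cite{Sim92}.

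\begin{conjecture}[Simpson]
A rigid flat connection with torsion determinant on a smooth complex projective variety is, over a dense open subset, a subquotient of a Gauss--Manin connection.
\end{conjecture}

In particular, rigid connections should carry Frobenius structures. Esnault and Groechenig proved this for projective varieties and large primes in \cite{EG20}. In \cite{EG25} they obtained a theorem at a single prime which allows poles at infinity. The purpose of this article is to give a simpler proof of that theorem.

Let $k$ be a finite field of characteristic $p\geq 3$, let $W=W(k)$ and $K=W[1/p]$. Let $\bar X/W$ be smooth and proper of relative dimension $d$, with geometrically connected fibres. Let $D\subset \bar X$ be a strict relative normal crossings divisor and $X=\bar X\setminus D$. A flat connection $(E,\nabla)$ on $X/W$ is \emph{quasi-unipotent at infinity} if it has a logarithmic extension to $\bar X$ whose exponents (the eigenvalues of the residues) lie in $\Zb_{(p)}$. Their denominators form its \emph{type}.

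Fix a common denominator $n$ prime to $p$, and let $Y$ be the stack obtained from $\bar X$ by extracting an $n$-th root of each component of $D$. The generic fibre $E_K$ has a canonical extension to $Y_K$ with nilpotent residues. As in \cite{EG25}, deformations, filtrations and slopes are taken on $Y$. A \emph{stable filtered model} of $E_K$ is an extension of the canonical extension to a vector bundle with logarithmic connection on $Y$, together with a locally split Griffiths-transverse filtration whose associated Higgs bundle on $Y_k$ is slope stable.

\begin{theorem}[Main theorem of \cite{EG25}]\label{thm:main}
Let $(E,\nabla)$ be a flat connection of rank $r$ on $X/W$, quasi-unipotent at infinity, such that $E_K$ is geometrically irreducible and rigid.
\begin{enumerate}
\item[(a)] The connection $E_K$ defines an overconvergent isocrystal on $X_k$, which is isomorphic to its pullback by $F^f$ for some $f>0$.
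\item[(b)] Suppose that $p>r$, and that the generic fibre of every such connection of this rank and type has a stable filtered model. Then every stable filtered model $E_0$ of $E_K$ starts a periodic Higgs--de Rham flow $E_0,E_1,\dots,E_f=E_0$. That is, there are isomorphisms $\Phi(E_i)\cong E_{i+1}$, which make $\bigoplus_{i=0}^{f-1}E_i$ a torsion-free Fontaine--Laffaille module.
\end{enumerate}
\end{theorem}

The functor $\Phi$ is recalled in Subsection~\ref{sub:Phi}. Periodicity is what is meant in \cite[Subsection 5.3]{EG25}, following \cite{LSZ}, by a Fontaine--Laffaille structure on the connection.

\begin{corollary}\label{cor:nilp}
The special fibre of $(E,\nabla)$ has nilpotent $p$-curvature.
\end{corollary}

Rigid connections are finite in number, so the crux is to show that the Frobenius pullback $F^*$ preserves rigidity. For $D=\emptyset$, de Jong and Esnault combine the fact that $F^*$ is an isomorphism on cohomology with a characterisation of rigidity by cup products \cite[Chapter 8]{LN}. In \cite{EG25}, the $W$-points of the moduli stack are given a topology, and $F^*$ is shown to be open by means of a logarithmic version of the inverse Cartier transforms of Shiho and Xu \cite{Shiho,Xu}. More recently, for projective $\bar X$, Abe and Yu realised Frobenius pullback as an \'etale endomorphism of an analytic open subspace of the moduli space \cite[Theorem 7.1.1]{AY}.

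Our observation is that much less is needed. A deformation of $F^*V$ modulo $t^m$ is an iterated extension of copies of $F^*V$, equipped with an endomorphism $t$. It therefore comes from a deformation of $V$ as soon as \emph{morphisms and extensions} descend along $F^*$. This is a local question, and it is settled by the formula
\[
F^*E=\bigoplus_{0\leq a_1,\dots,a_d<p}x^a\otimes E,\qquad
x_j\partial_j(x^a\otimes e)=x^a\otimes(a_j+p\,x_j\partial_j)e.
\]
No obstruction theory, $p$-adic topology on moduli, or inverse Cartier transform is involved. The same formula yields overconvergence and the semistability needed for (b). In \cite{EG25} these two steps rest on theorems of Kedlaya, Lazda, Ogus--Vologodsky and Langer.

We take four classical results for granted: the Taylor formula which defines $F^*$, Grothendieck's existence theorem, Deligne's Riemann--Hilbert correspondence, and Berthelot's description of overconvergence in coordinates.

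\subsubsection*{Leitfaden}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:frob} describes $F^*$ and $\Phi$ in coordinates. Section~\ref{sec:ext} contains the main argument. Section~\ref{sec:rigid} deduces Theorem~\ref{thm:main}. Subsections~\ref{sub:Phi} and~\ref{sub:flows} are needed only for part (b).

\subsubsection*{Attributions}
The root stack setting and the plan of letting $F^*$ permute a finite set are those of \cite{EG25}. The decomposition into monomials is the one in Katz's proof of the Cartier isomorphism \cite[Section 7]{Katz}. The closest antecedent of Section~\ref{sec:ext} is the cohomological statement \cite[Proposition 8.3]{LN}: what we prove there is a logarithmic form of it in degrees $0$ and $1$. Full faithfulness is also proved, differently, in \cite{EG25}. Regarding deformations as iterated extensions is a standard device. The proof of overconvergence is a form of Dwork's trick, and Lemma~\ref{lem:Langton} is Langton's argument \cite{Langton}.

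\section{Logarithmic preliminaries}\label{sec:prelim}

\subsection{Connections on the root stack}

The root stack $\pi\colon Y\to\bar X$ is a smooth proper Deligne--Mumford stack over $W$, and $\pi$ is an isomorphism over $X$ \cite{Cadman}. Let $\Dc$ be the reduced preimage of $D$. From now on, connections on $Y$ are integrable with logarithmic poles along $\Dc$, and morphisms are horizontal.

Let $\Ac$ be the category of vector bundles on $Y_{\bar K}$ with a connection whose residue $\res_Z$ along each component $Z$ of $\Dc_{\bar K}$ is nilpotent. Choose a field isomorphism $\bar K\cong\Cb$. Let $\Gamma$ be the finitely generated group $\pi_1(X(\Cb))$, and let $\gamma_Z\in\Gamma$ be a small loop around $\pi(Z)$. The following is \cite[II.3.11, II.5.2, II.5.9]{Deligne}, applied on an \'etale cover of $Y_{\bar K}$.

\begin{theorem}[Deligne]\label{thm:RH}
Monodromy is an exact $\Cb$-linear equivalence between $\Ac$ and the category of finite-dimensional representations of $\Gamma$ in which all $\gamma_Z^n$ are unipotent. The element $\gamma_Z^n$ acts by a conjugate of $\exp(-2\pi\sqrt{-1}\res_Z)$.
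\end{theorem}

\subsection{Lattices}

The letter $\Lambda$ denotes the ring of integers of a finite Galois extension of $\Qb_p$ which contains $K$. We enlarge it when necessary.

\begin{definition}
A \emph{lattice} of $V\in\Ac$ is a $p$-torsion-free coherent sheaf $E$ with connection on some $Y_\Lambda$, together with an isomorphism $E\otimes_\Lambda\bar K\cong V$. We write $\Cc\subset\Ac$ for the full subcategory of objects which have a lattice.
\end{definition}

Lattices need not be locally free. Hence $\Cc$ is closed under subobjects: one intersects the subobject with a lattice.

Let $E$ be as in Theorem~\ref{thm:main}, with logarithmic extension $\bar E$ on $\bar X$. The eigenvalues of its local monodromies are $n$-th roots of unity. So $E_{\bar K}$ extends uniquely to an object $V\in\Ac$, the \emph{canonical extension}, and by uniqueness $V$ is defined over $K$. It is a subsheaf of $(\pi^*\bar E)(N\Dc)_K$ for large $N$. Intersecting with $(\pi^*\bar E)(N\Dc)$ gives a lattice of $V$ over $W$. In particular $V\in\Cc$.

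By Grothendieck's existence theorem for proper stacks \cite[Theorem 1.4]{Olsson}, $p$-adic completion is an equivalence between coherent sheaves on $Y_\Lambda$ and on $\widehat Y_\Lambda$. The same holds for connections, since they are linear splittings of the logarithmic jet sequence. We identify lattices with their completions.

\subsection{Formal deformations}

There are two customary ways to prescribe the behaviour at infinity. To treat both, we fix either $J=\{r\}$ or $J=\{1,\dots,r\}$.

\begin{definition}\label{def:rigid}
Let $V\in\Ac$ have rank $r$. A \emph{formal deformation} of $V$ is a projective system $V=V_1\leftarrow V_2\leftarrow\cdots$ in $\Ac$ with an endomorphism $t$, such that for all $m\geq1$:
\begin{enumerate}
\item[(i)] $V_m$ is a flat $\bar K[t]/(t^m)$-module, and $V_{m+1}/t^mV_{m+1}\to V_m$ is an isomorphism;
\item[(ii)] $\rk(\res_Z^{\,j}|V_m)=m\cdot\rk(\res_Z^{\,j}|V)$ for all $Z$ and all $j\in J$.
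\end{enumerate}
It is \emph{trivial} if each $V_m$ is isomorphic to $V\otimes\bar K[t]/(t^m)$, compatibly with $t$. We call $V$ \emph{rigid} if all its formal deformations are trivial.
\end{definition}

For $J=\{r\}$, condition (ii) says that the residues remain nilpotent over $\bar K[[t]]$. This fixes the eigenvalues of the local monodromies, and is the condition defining the moduli stack of \cite{EG25}. For $J=\{1,\dots,r\}$ it fixes their Jordan types as well.

\begin{remark}\label{rmk:rigid}
For irreducible $V$, this is the notion of rigidity used in Theorem~\ref{thm:main}. Indeed, the stack of irreducible connections is a $\mathbb G_m$-gerbe over its moduli space. So formal deformations give precisely the $\bar K[[t]]$-arcs centred at $[V]$, and a deformation is trivial if and only if its arc is constant. A point of a space locally of finite type over $\bar K$ is isolated if and only if all arcs centred at it are constant. We make no further use of moduli spaces of connections.
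\end{remark}

\section{Frobenius pullback in coordinates}\label{sec:frob}

\subsection{Frobenius pullbacks of lattices}

Fix $\sigma\in\mathrm{Gal}(\bar K/\Qb_p)$ lifting the $p$-th power map of $\bar k$. A \emph{chart} is an \'etale map $\Spf A_0\to\widehat Y$ together with \'etale coordinates $x_1,\dots,x_d$ such that $\Dc$ is given by $x_1\cdots x_d=0$. Some of the $x_j$ may be units. Charts cover $\widehat Y$.

On a chart we put $A=A_0\otimes_W\Lambda$ and regard a lattice $E$ as a finite $A$-module with commuting operators $\theta_j=\nabla(x_j\,\partial/\partial x_j)$. For $I\in\Nb^d$ we write
\[
\theta^{(I)}=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-I_j+1).
\]
A \emph{Frobenius lift} is a $\sigma$-linear endomorphism $\phi$ of $A_0$ which lifts the $p$-th power map and satisfies $\phi(x_j)\in x_j^p(1+pA_0)$. This notion does not depend on the coordinates. We extend $\phi$ to $A$ as $\phi\otimes\sigma$. The \emph{standard lift} of a chart is the unique one with $\phi(x_j)=x_j^p$.

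For two lifts $\phi,\psi$, put $u_j=\psi(x_j)/\phi(x_j)\in1+pA_0$ and define
\begin{equation}\label{eq:Taylor}
\varepsilon\colon\psi^*E\longrightarrow\phi^*E,\qquad
1\otimes e\longmapsto\sum_{I\in\Nb^d}\frac{(u-1)^I}{I!}\otimes\theta^{(I)}e.
\end{equation}
The series converges because $p\geq3$ and
\begin{equation}\label{eq:val}
v_p\bigl(p^{|I|}/I!\bigr)\geq |I|-\frac{|I|-1}{p-1}\qquad(I\neq0).
\end{equation}
Away from $\Dc$ it is the classical Taylor series. So it is linear, horizontal and independent of the coordinates, and it satisfies the cocycle condition (\cite[Proposition 2.2.5]{Ber00}; see also \cite[Chapter 8]{LN}). These identities extend across $\Dc$, because $\phi^*E$ embeds in a projective $A[1/p]$-module. Thus the connections $\phi^*E$ glue to a connection $F^*E$ on $Y_\Lambda$.

\begin{lemma}\label{lem:monomials}
Let $\phi$ be the standard lift of a chart and $m\geq1$. Then
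\begin{equation}\label{eq:key}
(\phi^m)^*E=\bigoplus_{a\in\{0,\dots,p^m-1\}^d}x^a\otimes E,\qquad
\theta_j(x^a\otimes e)=x^a\otimes(a_j+p^m\theta_j)e.
\end{equation}
The construction $E\mapsto F^*E$ induces an additive functor $F^*\colon\Cc\to\Cc$. It preserves and reflects exactness. It preserves the rank, and also the ranks of all powers of the residues.
\end{lemma}

\begin{proof}
The monomials $x^a$ form a basis of $A_0$ over $\phi^m(A_0)$. This holds modulo $p$, since the coordinates are \'etale and $k$ is perfect, and then follows by $p$-adic completeness. As $\sigma$ is bijective, the same holds for $A$. The formula for $\theta_j$ follows from $\phi^*d\log x_j=p\,d\log x_j$.

In particular $\phi$ is finite and faithfully flat, and so is the endomorphism it induces on $A/(x_j)$. The residue of $\phi^*E$ along $x_j=0$ is $p$ times the pullback of the residue of $E$. This gives the assertions on exactness and ranks, and shows that $F^*E$ is a lattice. Finally, the construction commutes with enlarging $\Lambda$, and any morphism in $\Cc$ respects given lattices after enlarging $\Lambda$ and multiplying by a power of $p$. So it defines a functor on $\Cc$.
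\end{proof}

\subsection{The flow functor}\label{sub:Phi}

In this subsection $\Lambda=W$. Let $E$ be a locally free lattice with a locally split Griffiths-transverse filtration such that $\Fil^0=E$ and $\Fil^{p-1}=0$. Let $\Hc=\bigoplus_i\Hc^i$, with $\Hc^i=\gr^i_{\Fil}E_k$, be the associated Higgs bundle. On a chart, its Higgs field has components $\vartheta_j\colon\Hc^i\to\Hc^{i-1}$. Put
\[
\widetilde E=\sum_{i\geq0}p^{-i}\Fil^i\subset E[1/p].
\]
By transversality, $p\theta_j$ preserves $\widetilde E$. A local splitting of the filtration shows that the maps $p^{-i}\colon\Fil^i\to\widetilde E$ identify $\Hc$ with $\widetilde E/p\widetilde E$, and $\vartheta_j$ with $p\theta_j$.

\begin{lemma}\label{lem:Phi}
The submodules $\phi^*\widetilde E\subset\phi^*E[1/p]$ glue to a locally free lattice $\Phi(E)$ in $F^*E[1/p]$. The filtrations $\phi^*\bigl(\bigoplus_{l\leq i}\Hc^l\bigr)$ glue to a filtration $G_i$ of $\Phi(E)_k$, and $\gr^G\Phi(E)_k$ is the pullback $F^*\Hc$ by the absolute Frobenius of $Y_k$.
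\end{lemma}

\begin{proof}
Apply \eqref{eq:Taylor} to $p^{-i}e$, where $e\in\Fil^i$ and $i\leq p-2$. If $0<|I|\leq i$, then $I!$ is a unit, and the $I$-th term lies in $\phi^*(p^{|I|-i}\Fil^{i-|I|})$. If $|I|>i$, then $v_p(p^{|I|}/I!)\geq i+1$. This is clear for $|I|<p$, and for $|I|\geq p$ the bound \eqref{eq:val} is at least $p-1$. So in this case the term lies in $p\,\phi^*\widetilde E$.

Hence $\varepsilon$ maps $\psi^*\widetilde E$ to $\phi^*\widetilde E$, and modulo $p$ it is the identity plus terms which lower the degree. By \eqref{eq:key}, the connection preserves $\phi^*\widetilde E$.
\end{proof}

A \emph{torsion-free Fontaine--Laffaille module} is such a filtered connection $E$ together with a horizontal isomorphism $\Phi(E)\cong E$; see \cite[Section II]{Faltings} and \cite{LSZ}.

Degrees and slopes $\mu$ on $Y_k$ refer to a fixed polarisation of $\bar X_k$. We use only that the degree is additive, is non-negative on torsion sheaves, and is multiplied by $p$ under $F^*$. Stability of a connection is tested on the subsheaves which it preserves. The next statement is usually deduced from the Ogus--Vologodsky correspondence; compare \cite[Corollary 5.10]{Langer}.

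\begin{proposition}\label{prop:ss}
If the Higgs bundle $\Hc$ is semistable, then so is the connection $\Phi(E)_k$.
\end{proposition}

\begin{proof}
Let $0\neq N\subset\Phi(E)_k$ be preserved by the connection, and let $\xi$ be the generic point of $X_k$. Choose a chart which is a non-empty open subset of $\widehat X$. By \eqref{eq:key},
\[
\Phi(E)_{k,\xi}=\bigoplus_a x^a\otimes\Hc_\xi,
\]
and $\theta_j$ acts on the $a$-th summand as $a_j+\vartheta_j$. Since $\vartheta_j^p=0$, the operator $\theta_j^p$ acts there as $a_j$. So $N_\xi$ is the direct sum of its intersections with the summands. As the $x^a$ are invertible, $N_\xi=\bigoplus_ax^a\otimes S$ for a single vector subspace $S\subset\Hc_\xi$, and $S$ is preserved by the $\vartheta_j$.

Let $\gr S\subset\Hc_\xi$ be the graded space of $S$ for the filtration $\bigoplus_{l\leq i}\Hc^l$. It is again preserved by the $\vartheta_j$, which are homogeneous. The saturated subsheaf $\Hc'\subset\Hc$ with generic fibre $\gr S$ is therefore a Higgs subsheaf. The subsheaves $\gr^GN$ and $F^*\Hc'$ of $F^*\Hc$ agree at $\xi$, and $F^*\Hc'$ is saturated because $F$ is flat. Thus $\gr^GN\subset F^*\Hc'$, and
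\[
\mu(N)\leq p\,\mu(\Hc')\leq p\,\mu(\Hc)=\mu(\Phi(E)_k).\qedhere
\]
\end{proof}

\section{A categorical proof that Frobenius preserves rigidity}\label{sec:ext}

\begin{theorem}\label{thm:ext}
The functor $F^*\colon\Cc\to\Ac$ is fully faithful, and its essential image is closed under extensions.
\end{theorem}

Let $E',E''$ be lattices and put $H=\sHom(E'',E')$. This is a $p$-torsion-free coherent sheaf with connection. On a chart with standard lift $\phi$, flatness gives $\sHom(\phi^*E'',\phi^*E')=\phi^*H=\bigoplus_ax^a\otimes H$. The whole proof rests on the following fact:
\begin{equation}\label{eq:inv}
\text{if $a_j\neq0$, then $\theta_j$ is bijective on $x^a\otimes H$.}
\end{equation}
Indeed, $a_j$ is then a $p$-adic unit, so $a_j+p\theta_j$ is inverted on $H$ by a geometric series.

\subsection{Descent of morphisms}

\begin{lemma}\label{lem:hom}
Every morphism $F^*E''\to F^*E'$ is the pullback of a unique morphism $E''\to E'$. The same holds for lattices given only on a chart.
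\end{lemma}

\begin{proof}
Morphisms form a sheaf, so we may work on a chart. Let $\sum_ax^a\otimes h_a\in\phi^*H$ be horizontal. Then $h_a=0$ for $a\neq0$, by \eqref{eq:inv}. Moreover $p\theta_jh_0=0$ for all $j$, so $h_0$ is horizontal.
\end{proof}

\subsection{Descent of extensions}

Let $\Ext(E'',E')$ be the group of extensions of connections which are locally split as extensions of $\Oc$-modules. It is the de Rham cohomology group $\mathbb H^1(Y_\Lambda,H\otimes\Omega^\bullet(\log\Dc))$. On a chart, an extension with a linear splitting $s$ is the same as a family $\eta_j=\theta_js-s\theta_j\in H$ satisfying $\theta_i\eta_j=\theta_j\eta_i$. Replacing $s$ by $s-h$ replaces $\eta_j$ by $\eta_j-\theta_jh$.

\begin{lemma}\label{lem:ext}
Let $c\in\Ext(F^*E'',F^*E')$. Then $pc$ is the class of $F^*N$ for an extension $N$ of $E''$ by $E'$.
\end{lemma}

\begin{proof}
On a chart $U$, represent $c$ by a family $\omega_j\in\phi^*H$, with components $\omega_{j,a}\in x^a\otimes H$. For each $a\neq0$, choose $i$ with $a_i\neq0$ and put $h_a=\theta_i^{-1}\omega_{i,a}$, using \eqref{eq:inv}. Then
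\[
\theta_jh_a=\theta_i^{-1}\theta_j\omega_{i,a}=\omega_{j,a}\qquad\text{for all }j.
\]
After changing the splitting by $\sum_{a\neq0}h_a$, we therefore have $\omega_j=1\otimes\eta_j$ with $\eta_j\in H$. Integrability now reads $p\theta_i\eta_j=p\theta_j\eta_i$. Since $H$ has no $p$-torsion, the $\eta_j$ define an extension $N_U$ of $E''$ by $E'$ over $U$. By \eqref{eq:key}, its pullback is given by the family $1\otimes p\eta_j=p\omega_j$.

Let $M$ be a global extension of class $pc$. We have found isomorphisms of extensions $F^*N_U\cong M|_U$. By Lemma~\ref{lem:hom}, the resulting isomorphisms $F^*N_U\cong F^*N_{U'}$ on overlaps descend uniquely to isomorphisms $N_U\cong N_{U'}$. By uniqueness, these are isomorphisms of extensions and satisfy the cocycle condition. So the $N_U$ glue to an extension $N$ with $F^*N\cong M$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
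By flat base change, the groups $\Hom$ and $\Ext^1$ in $\Ac$ between objects of $\Cc$ are obtained from the groups $\Hom$ and $\Ext$ between lattices by applying $-\otimes_\Lambda\bar K$. Thus Lemma~\ref{lem:hom} gives full faithfulness.

After enlarging $\Lambda$, a given extension $M$ of $F^*E''_{\bar K}$ by $F^*E'_{\bar K}$ has class $p^{-b}c$, for some $b\geq0$ and $c\in\Ext(F^*E'',F^*E')$. Multiplying a class by a non-zero scalar does not change the middle term. Hence $M\cong F^*N_{\bar K}$, where $N$ is the lattice provided by Lemma~\ref{lem:ext}.
\end{proof}

\begin{corollary}\label{cor:rigid}
If $V\in\Cc$ is rigid, then so is $F^*V$.
\end{corollary}

\begin{proof}
Let $(M_m)$ be a formal deformation of $F^*V$. By flatness, $M_{m+1}$ is an extension of $M_m$ by $F^*V$. By Theorem~\ref{thm:ext} and induction, $M_m\cong F^*V_m$ with $V_m\in\Cc$ and $V_1=V$. By full faithfulness, $t$ and the transition maps descend to the $V_m$, with the same relations. Condition (i) of Definition~\ref{def:rigid} amounts to the exactness of
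\[
V_m\xrightarrow{\,t\,}V_m\xrightarrow{t^{m-1}}V_m\qquad\text{and}\qquad
V_{m+1}\xrightarrow{t^m}V_{m+1}\to V_m\to0.
\]
So by Lemma~\ref{lem:monomials}, both (i) and (ii) pass from $(M_m)$ to $(V_m)$. Thus $(V_m)$ is a formal deformation of $V$, and it is trivial: $V_m\cong V^{\oplus m}$ with $t$ acting by the shift. Applying $F^*$ shows that $(M_m)$ is trivial.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Finiteness}

\begin{lemma}\label{lem:finite}
Up to isomorphism, $\Ac$ has finitely many rigid objects of rank $r$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for the numbers $r_{Z,j}=\rk(\res_Z^{\,j})$ with $j\in J$, so we may fix them. Note that $r_{Z,r}=0$. Let $R\subset\Hom(\Gamma,\GL_r)$ be the locally closed subvariety on which $\rk(\rho(\gamma_Z)^n-1)^j=r_{Z,j}$ for all $Z$ and $j\in J$. An open $\GL_r$-orbit in $R$ is dense in an irreducible component, so there are finitely many open orbits. By Theorem~\ref{thm:RH}, it suffices to show that the monodromy $\rho$ of a rigid object has an open orbit $\Omega$.

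Suppose that it does not. Then $\rho$ lies in the closure of the constructible set $R\setminus\Omega$. Completing a suitable curve gives an arc $\rho_t\in R(\Cb[[t]])$, centred at $\rho$, whose generic point is not in $\Omega$. By Theorem~\ref{thm:RH}, the representations $\rho_t\bmod t^m$ define a formal deformation. Condition (ii) holds by the Smith normal form, as the relevant ranks agree at the two points of the arc.

By rigidity, each $\rho_t\bmod t^m$ is conjugate to $\rho$. So the equations of the closure $\overline\Omega$ vanish on $\rho_t$ modulo every $t^m$, and $\rho_t$ is an arc in $\overline\Omega$. Since $\Omega$ is open in $\overline\Omega$ and contains $\rho$, the arc lies in $\Omega$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:periodic}
If $V\in\Cc$ is rigid, then $(F^*)^fV\cong V$ for some $f>0$. If $V$ is also irreducible, then all $(F^*)^iV$ are rigid and irreducible.
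\end{proposition}

\begin{proof}
All $(F^*)^iV$ are rigid, by Corollary~\ref{cor:rigid}. By Lemma~\ref{lem:finite}, $(F^*)^{i+f}V\cong(F^*)^iV$ for some $i\geq0$ and $f>0$. Full faithfulness allows us to cancel $(F^*)^i$.

For the second assertion we may assume $i<f$. A proper non-zero subobject of $(F^*)^iV$ would lie in $\Cc$, and $(F^*)^{f-i}$ would send it to a proper non-zero subobject of $V$.
\end{proof}

\subsection{$F$-isocrystals}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $V$ be the canonical extension of $E_K$, and let $L$ be a lattice of $V$ over $W$. By Remark~\ref{rmk:rigid} and Proposition~\ref{prop:periodic}, $(F^*)^fV\cong V$ over $\bar K$. Both sides are defined over $K$, and $\Hom$ commutes with field extension. So there is a non-zero morphism $(F^*)^fV\to V$ over $K$, and it is an isomorphism by irreducibility.

Overconvergence is local on $\bar X_k$. Let $\Spf B$ be a small affine open subset of the completion of $\bar X$, with \'etale coordinates $y_1,\dots,y_d$ such that $D$ is given by $y_1\cdots y_d=0$. Write $\partial_j=\nabla(\partial/\partial y_j)$ and normalise $|p|=1/p$. For $\lambda<1$ in $p^{\Qb}$, let $U_\lambda$ be the affinoid $|y_1\cdots y_d|\geq\lambda$ in the generic fibre of $\Spf B$. By \cite[Th\'eor\`eme 2.2.13]{Ber96} or \cite[Theorem 4.3.9]{LeStum}, the connection is overconvergent if for every $\eta<1$, all $\lambda$ close enough to $1$ satisfy
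\begin{equation}\label{eq:oc}
\|\partial^Ie/I!\|_{U_\lambda}\,\eta^{|I|}\longrightarrow0\qquad(|I|\to\infty)
\end{equation}
for all sections $e$ on $U_\lambda$. Since the trivial connection has this property, the Leibniz rule reduces us to a set of generators.

The ring $A=B[x_1,\dots,x_d]/(x_j^n-y_j)_j$ is finite over $B$ and defines a chart, on which $y_j\partial_j=\theta_j/n$. Let $Q\subset L(A)[1/p]$ be the submodule of $\mu_n^d$-invariants. It is preserved by the $\theta_j$, and it generates $V$ on each $U_\lambda$.

Let $m$ be a positive multiple of $f$, so that $L_m=(F^*)^mL$ is also a lattice of $V$. By \eqref{eq:key}, on each summand of $L_m(A)$ we have
\[
y_j^i\partial_j^i=\prod_{l=0}^{i-1}\bigl(b-l+p^m\theta_j/n\bigr),\qquad b=a_j/n\in\Zb_p.
\]
For each $c\leq m$, at least $\lfloor i/p^c\rfloor$ of these factors are divisible by $p^c$. So the product is divisible by $p$ to the power
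\[
\sum_{c=1}^m\lfloor i/p^c\rfloor\geq v_p(i!)-i/p^m.
\]
Hence $p^{\lfloor|I|/p^m\rfloor}y^I\partial^I/I!$ preserves $Q\cap L_m(A)$. This is a finite $B$-module, so it is bounded on $U_\lambda$. As $|y_j|\geq\lambda$ on $U_\lambda$, every $e\in Q$ satisfies
\[
\|\partial^Ie/I!\|_{U_\lambda}\leq C\,\bigl(p^{1/p^m}/\lambda\bigr)^{|I|}
\]
with $C$ independent of $I$. Given $\eta$, choose $m$ with $\eta\,p^{1/p^m}<1$. Then \eqref{eq:oc} holds for all $\lambda>\eta\,p^{1/p^m}$.

Finally, the Frobenius pullback of an overconvergent isocrystal is computed by the local lifts $y_j\mapsto y_j^p$, glued by the Taylor series. It therefore agrees with $F^*$, and the isomorphism $(F^*)^fV\cong V$ is a Frobenius structure on the overconvergent isocrystal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilp}]
On a chart contained in $\widehat X$, the components of the $p$-curvature are the reductions of the commuting operators $\theta_j^p-\theta_j$. By \eqref{eq:key}, these operators map $L_f$ into $pL_f$. The lattices $L_f$ and $E$ are commensurable on the chart, so a power of each operator maps $E$ into $pE$.
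\end{proof}

\subsection{Periodic Higgs--de Rham flows}\label{sub:flows}

\begin{lemma}\label{lem:Langton}
Let $M,M'$ be vector bundles with connection on $Y$ such that $M_K\cong M'_K$. If $M_k$ is stable and $M'_k$ is semistable, then $M\cong M'$.
\end{lemma}

\begin{proof}
Multiplying the isomorphism by a power of $p$, we obtain $\alpha\colon M\to M'$ with $\alpha_k\neq0$. The divisor of $\det\alpha$ is a multiple of the prime divisor $Y_k$. So $\det\alpha$ is $p^c$ times an isomorphism $\det M\cong\det M'$, and $\mu(M_k)=\mu(M'_k)$. If $\alpha_k$ were not injective, its image would have slope greater than $\mu(M_k)$ by stability, and at most $\mu(M'_k)$ by semistability. Hence $\alpha_k$ is injective, $c=0$, and $\alpha$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $V$ and $f$ be as in the proof of (a), and let $E_0$ be a stable filtered model. By Proposition~\ref{prop:periodic}, each $(F^*)^iV$ is rigid and geometrically irreducible. It has rank $r$ and the locally free model $(F^*)^iE_0$ over $W$. It has the same type as $V$, because pullback along $y_j\mapsto y_j^p$ multiplies the exponents on $\bar X$ by $p$, which is prime to their denominators. By hypothesis, we may choose stable filtered models $E_i$ of $(F^*)^iV$ for $0<i<f$. Put $E_f=E_0$.

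A stable Higgs bundle is indecomposable, so its non-zero graded pieces occur in consecutive degrees. After shifting the filtrations, we have $\Fil^0E_i=E_i$ and $\Fil^rE_i=0$. Since $r\leq p-1$, the lattice $\Phi(E_i)$ is defined, and its generic fibre is $(F^*)^{i+1}V$.

The connection $\Phi(E_i)_k$ is semistable, by Proposition~\ref{prop:ss}. The connection $(E_{i+1})_k$ is stable, since $\gr_{\Fil}$ of a subconnection is a Higgs subsheaf of the same rank and degree. Lemma~\ref{lem:Langton} now gives $\Phi(E_i)\cong E_{i+1}$ for $0\leq i<f$. The sum of these isomorphisms is a Fontaine--Laffaille structure on $\bigoplus_{i=0}^{f-1}E_i$.
\end{proof}

\end{document}
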